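\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\udim}{\overline{\dim}_M}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Interpolation on sets of large dimension]{Sobolev and convex interpolation on sets of large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0\leq\alpha<s$ and $1\leq p\leq\infty$. We find the supremum of the numbers $d$ such that every $C^\alpha$ map from $[0,1]^n$ to $\R^m$ agrees with a $W^{s,p}$ map on a set of Hausdorff dimension at least $d$. It equals
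$$\max\Big\{0,\ n-m,\ n-\frac{mps}{m+p},\ n-p(s-\alpha)\Big\}.$$
For real functions, $\alpha<2$ and semiconvex interpolants the answer is $\max\{n-1,n(\alpha-1)\}$. The upper bounds come from a covering property of prevalent H\"older maps, which controls all interpolants at once. It also shows that every level set of a prevalent $\alpha$-H\"older function on $[0,1]$ has upper Minkowski dimension at most $1-\alpha$, which was known for $\alpha<\frac12$.
\end{abstract}

\maketitle

\section{Introduction}

On how large a set can a given function be replaced by a more regular one? Fix $n,m\geq1$. Let $C^\alpha=C^\alpha([0,1]^n,\R^m)$, where $C^0$ is the space of continuous maps, and write $\dim$ for Hausdorff dimension. For a class $\mathcal G$ of $\R^m$-valued maps put
$$\Delta(\alpha,\mathcal G)=\inf_{f\in C^\alpha}\ \sup_{g\in\mathcal G}\ \dim\{f=g\},$$
where $\{f=g\}=\{x\in[0,1]^n: f(x)=g(x)\}$. We compute this number for Sobolev classes and for semiconvex functions.

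\begin{theorem}\label{t:Sob}
Let $0\leq\alpha<s$ and $1\leq p\leq\infty$. Let $\mathcal G$ consist of the continuous maps in $W^{s,p}(\R^n,\R^m)$. Then
$$\Delta(\alpha,\mathcal G)=\max\Big\{0,\ n-m,\ n-\frac{mps}{m+p},\ n-p(s-\alpha)\Big\}.$$
For $p=\infty$ the right-hand side means $\max\{0,n-m,n-ms\}$.
\end{theorem}

A function $g\colon[0,1]^n\to\R$ is \emph{semiconvex} if $g(x)+K|x|^2$ is convex for some $K$.

\begin{theorem}\label{t:conv}
Let $m=1$ and $0\leq\alpha<2$. Let $\mathcal G$ consist of the semiconvex functions. Then
$$\Delta(\alpha,\mathcal G)=\max\{n-1,\ n(\alpha-1)\}.$$
\end{theorem}

The second derivatives of a semiconvex function are measures, so Theorem~\ref{t:conv} should be compared with the case $s=2$, $p=m=1$ of Theorem~\ref{t:Sob}. That case gives $\max\{n-1,n-2+\alpha\}$, which is strictly larger when $n\geq2$ and $1<\alpha<2$. The number $n(\alpha-1)$ is the dimension guaranteed by sliding paraboloids under the graph of $f$. Thus for $\alpha\geq2-\frac1n$ no other construction of a semiconvex interpolant guarantees more.

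Both upper bounds follow from the next result. Here $\udim$ is the upper Minkowski dimension. The Besov space $B^s_{p,\infty}$ contains $W^{s,p}$, and $B^1_{1,\infty}$ contains $BV$. For a map $g$ in such a space, $\{f=g\}$ denotes the set of Lebesgue points $x\in[0,1]^n$ of $g$ with Lebesgue value $f(x)$.

\begin{theorem}\label{t:prev}
Let $a>0$ and $d=\max\{0,n-m\min\{a,1\}\}$. A prevalent $f\in C^a$ has the following properties.
\begin{enumerate}[(1)]
\item For all $\beta>a$ and $g\in C^\beta$ we have $\udim\{f=g\}\leq d$.
\item For all $s>a$, $1\leq p\leq\infty$ and $g\in B^s_{p,\infty}(\R^n,\R^m)$ we have
$$\dim\{f=g\}\leq\max\{d,\ n-p(s-a)\}.$$
\item If $m=1$ and $1<a<2$, then for all semiconvex $g$ we have
$$\dim\{f=g\}\leq\max\{n-1,\ n(a-1)\}.$$
\end{enumerate}
\end{theorem}

Consequently Theorem~\ref{t:Sob} remains true if discontinuous interpolants are allowed, or if $W^{1,1}$ is replaced by $BV$. For instance, for real functions of $n$ variables $\Delta(0,BV)=n-\frac12$ and $\Delta(0,W^{1,2})=n-\frac23$.

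\subsection*{Motivation and related results}
The Ulam--Zahorski problem asks when a function of one variable must agree with a smoother one on an uncountable set; see the survey \cite{CS}. Olevski\u{\i} \cite{O} showed, among other things, that every $C^1$ function agrees with a $C^2$ function on a perfect set. By Theorem~\ref{t:prev}, such a set may be forced to have dimension zero even when $f\in C^\alpha$ with $\alpha$ close to $2$.

The version of the problem in which size is measured by dimension was studied by Elekes \cite{E}, who bounded the dimension from above for Baire generic continuous functions. His bounds turned out to be exact.

\begin{theorem}[Kahane and Katznelson \cite{KK}, M\'ath\'e \cite{Ma}]\label{t:KKM}
Every continuous $f\colon[0,1]\to\R$ has bounded variation on some compact set of dimension $\frac12$. For each $0<s<1$ it is $s$-H\"older on some compact set of dimension $1-s$.
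\end{theorem}

Kahane and Katznelson also found the value $\frac1{m+1}$ for restrictions of bounded variation of curves in $\R^m$. M\'ath\'e gave versions for $p$-variation and for H\"older restrictions of maps in higher dimensions. The effect of a H\"older assumption on $f$ was determined later.

\begin{theorem}[Angel, Balka, M\'ath\'e and Peres \cite{ABMP}]\label{t:ABMP}
Let $0<\alpha<1$ and $0<p<\frac1\alpha$. The largest dimension of a set of finite $p$-variation that can be guaranteed for all $\alpha$-H\"older functions $f\colon[0,1]\to\R$ is $\max\{\frac p{p+1},\alpha p\}$. For $s$-H\"older restrictions with $\alpha<s\leq1$ it is $1-s$.
\end{theorem}

These are the values of our formula for $n=m=1$, with $s=\frac1p$ (when $p\geq1$) and with $p=\infty$, respectively. To our knowledge the problem was open for finite $p$ in several variables, and in general for smoothness above one. Convex restrictions are understood on the line.

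\begin{theorem}[Buczolich \cite{B}]
Let $1<\alpha<2$. Every real $f\in C^\alpha[0,1]$ is convex or concave on some set of dimension $\alpha-1$, and this number cannot be increased.
\end{theorem}

Anttila, B\'ar\'any and K\"aenm\"aki \cite{ABK} proved the following statement for $\alpha<\frac12$, using a finite-dimensional probe space, and left the range $\alpha\geq\frac12$ open. It is Theorem~\ref{t:prev}~(1) for constant $g$. Our probe is infinite-dimensional.

\begin{corollary}
Let $0<\alpha<1$. A prevalent real function $f\in C^\alpha[0,1]$ satisfies $\udim f^{-1}(y)\leq1-\alpha$ for every $y\in\R$.
\end{corollary}

Several of our tools have precedents. We pass from H\"older to Sobolev interpolants by removing a small exceptional set and splitting the rest into H\"older pieces. Balka and Peres \cite[Lemma~4.1]{BP} do this for functions of finite variation on the line, following \cite{ABPR}. Counting from scale $r$ to scale $r^{1+\kappa}$ is used in \cite{ABMP}. Random series of bumps as probes appear in \cite{CN}. Covering estimates for polynomial approximations are the basis of Yomdin's approach to Sard's theorem \cite{YC}.

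We do not know the analogue of Theorem~\ref{t:conv} for vector fields.

\begin{question}
Let $m=n\geq2$ and $0<\alpha<1$. What is $\Delta(\alpha,\mathcal G)$ if $\mathcal G$ consists of the maps $g$ such that $g(x)+Kx$ is a monotone operator for some $K$?
\end{question}

\section{Preliminaries}

A map belongs to $C^a$ if it is $\lfloor a\rfloor$ times continuously differentiable and, when $a$ is not an integer, its top derivatives are $(a-\lfloor a\rfloor)$-H\"older. For non-integer $s$ the space $W^{s,p}$ is the Sobolev--Slobodeckij space, which is the H\"older space if $p=\infty$. The letter $C$ denotes constants that do not depend on the scale under consideration.

A subset of a Banach space is \emph{prevalent} \cite{HSY} if it contains a Borel set $\mathcal R$ with the following property: there is a random vector $X$ with compactly supported law such that $\mathbb P(f_0+X\in\mathcal R)=1$ for every $f_0$.

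Dyadic cubes are closed and lie in the unit cube. The side length of a cube $Q$ is $\ell(Q)$, and a dyadic cube has \emph{level} $j$ if $\ell(Q)=2^{-j}$.

\begin{definition}
Let $A\subset[0,1]^\nu$ and $t,\kappa>0$. A dyadic cube $Q$ is \emph{$(t,\kappa)$-thin for $A$} if $A\cap Q$ can be covered by dyadic cubes $Q_i\subset Q$ such that
$$\ell(Q_i)\geq\ell(Q)^{1+\kappa}\quad\textrm{and}\quad\sum_i\ell(Q_i)^t\leq\tfrac12\ell(Q)^t.$$
\end{definition}

\begin{lemma}\label{l:iter}
Let $Q_0$ be a dyadic cube and $0<h<\ell(Q_0)$. If all dyadic $Q\subset Q_0$ with $\ell(Q)>h$ are $(t,\kappa)$-thin for $A$, then $A\cap Q_0$ can be covered by at most $h^{-(1+\kappa)t}$ cubes of side at most $h$. In particular, if all sufficiently small dyadic cubes are $(t,\kappa)$-thin for $A$, then $\udim A\leq(1+\kappa)t$.
\end{lemma}

\begin{proof}
Start from the cover $\{Q_0\}$, and repeatedly replace each cube of side greater than $h$ by the proper subcubes given by thinness. The process terminates, and the sum of the $t$th powers of the sides never exceeds $1$. Every final cube has side between $h^{1+\kappa}$ and $h$.
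\end{proof}

We use three standard facts. The first is the bound on sign patterns, see \cite[Theorem~6.2.1]{Mat}.

\begin{fact}\label{f:sign}
If $P_1,\dots,P_q$ are real polynomials of degree at most $k$ on $\R^\nu$, then the vector $(\operatorname{sign}P_i(u))_{i\leq q}$ takes at most $C(\nu,k)q^\nu$ values.
\end{fact}

The second combines Hurewicz's theorem on the topological dimension of fibers with Szpilrajn's inequality, see \cite[Theorems~VI~7 and VII~2]{HW}.

\begin{fact}\label{f:Hur}
Every continuous map $[0,1]^n\to\R^m$ has a fiber of Hausdorff dimension at least $n-m$.
\end{fact}

The third follows from the interpolation inequality $\|h\|_{W^{s,p}}\leq C\|h\|_p^{1-s/l}\|h\|_{W^{l,p}}^{s/l}$.

\begin{fact}\label{f:norm}
Let $l>s$ be an integer and $0<r\leq1$. If $h$ is smooth, vanishes off a set of measure $V$, and satisfies $|\nabla^ih|\leq Mr^{-i}$ for $0\leq i\leq l$, then $\|h\|_{W^{s,p}}\leq CMr^{-s}V^{1/p}$.
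\end{fact}

\section{H\"older interpolation}

In this section we establish the covering property behind Theorem~\ref{t:prev} and deduce part~(1). Fix $a>0$ and put
$$\theta=\min\{a,1\}\quad\textrm{and}\quad d_\nu=\max\{0,\nu-m\theta\}\quad(1\leq\nu\leq n).$$

\begin{definition}\label{d:rough}
A map $f\in C^a$ is \emph{rough} if for all $1\leq\nu\leq n$, $t>d_\nu$ and $\kappa>0$, the following holds for all sufficiently small $r=2^{-j}$. Let $\varphi\colon[0,1]^\nu\to[0,1]^n$ be any similarity of ratio $r$. Let $P\colon\R^\nu\to\R^m$ be any polynomial of degree at most $a$ with $|P|\leq1/r$ on $[0,1]^\nu$. Then the set
\begin{equation}\label{eq:Z}
\{u\in[0,1]^\nu:|f(\varphi(u))-P(u)|<r^{a+\kappa}\}
\end{equation}
can be covered by dyadic cubes $Q_i$ with
\begin{equation}\label{eq:cover}
\ell(Q_i)\geq r^\kappa\quad\textrm{and}\quad\sum_i\ell(Q_i)^t\leq\tfrac12.
\end{equation}
\end{definition}

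The rough maps form a Borel set. Indeed, only finitely many families satisfy \eqref{eq:cover}, and the condition that a given family covers \eqref{eq:Z} is closed in $f$. So for fixed $\nu,t,\kappa,r$ the requirement is closed, being an intersection over $\varphi$ and $P$ of closed conditions. It becomes weaker as $t$ or $\kappa$ increases, so rational $t$ and rational $\kappa<1$ suffice.

Choose a smooth $\psi\colon\R^n\to[0,1]$ which equals $1$ on $[0,1]^n$ and is supported in $(-1,2)^n$. Let $\xi_{j,z}$ be independent and uniformly distributed in $[-1,1]^m$. For $x\in[0,1]^n$ define
$$X_j(x)=\frac{2^{-ja}}{(j+1)^2}\sum_{z\in\mathbb Z^n}\xi_{j,z}\,\psi(2^jx-z)\quad\textrm{and}\quad X=\sum_{j=0}^\infty X_j.$$
We always have $\|X_j\|_{C^a}\leq C(j+1)^{-2}$. Hence $X$ is a continuous $C^a$-valued function of the coefficients, and its law has compact support.

\begin{lemma}[Key Lemma]\label{l:key}
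For every $f_0\in C^a$ the map $F=f_0+X$ is almost surely rough.
\end{lemma}

\begin{proof}
Fix $\nu$, $t>d_\nu$ and $0<\kappa<1$. Let $\eps=(t-d_\nu)/2$, and choose $0<\sigma<\kappa$ with $\sigma am<\kappa\eps/2$. For large $j$ put
$$r=2^{-j},\qquad\rho=2^{-\lfloor\kappa j\rfloor},\qquad\delta=2^{-\lfloor\sigma j\rfloor},\qquad J=j+\lfloor\sigma j\rfloor.$$
Thus $r^\kappa\leq\rho\leq\delta$.

The pairs $(\varphi,P)$ in Definition~\ref{d:rough} are described by a fixed number of parameters of size at most $C/r$. Also, $F$ is $\theta$-H\"older with a deterministic constant. So there is a deterministic set $\mathcal N_j$ of at most $r^{-M}$ such pairs, with $M$ independent of $j$, such that each set \eqref{eq:Z} with $f=F$ is contained in
$$Z(\varphi,P)=\{u\in[0,1]^\nu:|F(\varphi(u))-P(u)|<2r^{a+\kappa}\}$$
for some $(\varphi,P)\in\mathcal N_j$. Fix an integer $N$ with $N\kappa\eps/2>M$. By the Borel--Cantelli lemma it is enough to prove that, for all large $j$ and all $(\varphi,P)\in\mathcal N_j$,
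\begin{equation}\label{eq:goal}
\mathbb P\big(Z(\varphi,P)\textrm{ has no cover satisfying \eqref{eq:cover}}\big)\leq\rho^{N\eps/2}.
\end{equation}

Condition on all coefficients except those of $X_J$. Let $T$ be the Taylor polynomial of degree $\lfloor a\rfloor$ of $F-X_J$ at $\varphi(0)$, which is now deterministic. Define
$$G=r^{-a}(F-T)\circ\varphi\quad\textrm{and}\quad\widetilde P=r^{-a}(P-T\circ\varphi).$$
Apply Taylor's formula to $F-X_J$, and also to its gradient if $a\geq1$. Moreover $|X_J|\leq Cr^a$, and the $\theta$-H\"older constant of $X_J$ is at most $Cr^{a-\theta}$. We obtain
\begin{equation}\label{eq:G}
|G(u)|\leq L\quad\textrm{and}\quad|G(u)-G(v)|\leq L|u-v|^\theta
\end{equation}
with a deterministic $L$ independent of $j$, $\varphi$ and $P$.

Call points of $[0,1]^\nu$ \emph{separated} if their mutual distances exceed $3\sqrt n\,\delta$. The values of $G$ at separated points depend on disjoint sets of coefficients, so they are independent. At each point one of the bumps in $X_J$ equals $1$, so each value has a density bounded by
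$$\Lambda=\big((J+1)^2\delta^{-a}\big)^m.$$

Partition $\R^{\nu+m}$ into half-open grid cells of side $\rho$, and let
$$S=\{(u,\widetilde P(u)):u\in[0,1]^\nu,\ |\widetilde P(u)|\leq L+2\}.$$
The cell containing a point of $S$ is determined by the signs of at most $C/\rho$ polynomials of the form $u_i-l\rho$ and $\widetilde P_i(u)-l\rho$ with $l\in\mathbb Z$. By Fact~\ref{f:sign}, the set $S$ meets at most $C\rho^{-\nu}$ cells, however large the coefficients of $\widetilde P$ are. Choose a point $(v,\widetilde P(v))\in S$ in each of these cells, and let $U$ be the set of the chosen points $v$.

If $u\in Z(\varphi,P)$, then $|G(u)-\widetilde P(u)|\leq2\rho$. Hence $(u,\widetilde P(u))$ lies in $S$ and shares its cell with $(v,\widetilde P(v))$ for some $v\in U$. By \eqref{eq:G} this $v$ satisfies
$$|G(v)-\widetilde P(v)|\leq C_1\rho^\theta$$
with a constant $C_1$. Call the points of $U$ satisfying this inequality \emph{active}. Thus $Z(\varphi,P)$ lies within distance $\sqrt\nu\,\rho$ of the set of active points.

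Let $Y$ be the number of ordered $N$-tuples of separated active points, and let $K=\rho^{-d_\nu-\eps}$. Independence gives $\mathbb EY\leq(C\Lambda\rho^{m\theta-\nu})^N$. By Markov's inequality and the choice of $\sigma$, for large $j$ we have
$$\mathbb P(Y\geq K^N)\leq(C\Lambda\rho^\eps)^N\leq\rho^{N\eps/2}.$$
Suppose that $Y<K^N$. Then some family of fewer than $N$ closed balls of radius $3\sqrt n\,\delta$ leaves fewer than $K$ active points uncovered. Otherwise we could build a separated active $N$-tuple point by point, with at least $K$ choices at each step. Therefore $Z(\varphi,P)$ is covered by at most $CN$ dyadic cubes of side $\delta$ together with at most $CK$ dyadic cubes of side $\rho$. Since
$$CN\delta^t+CK\rho^t=CN\delta^t+C\rho^\eps\to0\quad\textrm{as }j\to\infty,$$
this cover satisfies \eqref{eq:cover} for large $j$. All bounds are uniform in the coefficients on which we conditioned, so \eqref{eq:goal} follows.
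\end{proof}

The rest of the argument is deterministic.

\begin{lemma}\label{l:smooth}
Let $f\in C^a$ be rough, $A\subset[0,1]^n$, $\beta>a$ and $c>0$. Suppose that for every sufficiently small dyadic cube $Q$ there is a polynomial $P$ of degree at most $a$ with
\begin{equation}\label{eq:approx}
|P|\leq c\textrm{ on }Q\quad\textrm{and}\quad|f-P|\leq c\,\ell(Q)^\beta\textrm{ on }A\cap Q.
\end{equation}
Then $\udim A\leq d_n$.
\end{lemma}

\begin{proof}
Let $t>d_n$ and $0<\kappa<\beta-a$. If $r=\ell(Q)$ is small, then $c\leq1/r$ and $cr^\beta<r^{a+\kappa}$. Definition~\ref{d:rough}, applied to the homothety of $[0,1]^n$ onto $Q$, shows that $Q$ is $(t,\kappa)$-thin for $A$. Lemma~\ref{l:iter} gives $\udim A\leq(1+\kappa)t$. Let $\kappa\to0$ and $t\to d_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:prev}~(1)]
The rough maps are prevalent by Lemma~\ref{l:key}. Let $f$ be rough. We may assume that $\beta<\lfloor a\rfloor+1$. The Taylor polynomials of $g$ of degree $\lfloor a\rfloor$ then satisfy \eqref{eq:approx} for $A=\{f=g\}$, and Lemma~\ref{l:smooth} applies.
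\end{proof}

\section{Sobolev interpolation}

Here we prove Theorem~\ref{t:prev}~(2) and then Theorem~\ref{t:Sob}. Fix a Schwartz function $\zeta$ whose Fourier transform has compact support and equals $1$ near the origin. Put $\zeta_j(x)=2^{jn}\zeta(2^jx)$. For $g\in L^p$ let $g_0=\zeta*g$ and $g_j=(\zeta_j-\zeta_{j-1})*g$ for $j\geq1$. Then $\sum_jg_j(x)$ converges to the Lebesgue value $g(x)$ at each Lebesgue point $x$. By definition, $g\in B^s_{p,\infty}$ means that $\|g_j\|_p\leq C2^{-js}$. The next lemma is the counterpart of \cite[Lemma~4.1]{BP} for these spaces.

\begin{lemma}\label{l:pieces}
Let $g\in B^s_{p,\infty}$, let $k\geq0$ be an integer and let $k<\beta<\min\{s,k+1\}$. The set of Lebesgue points of $g$ in $[0,1]^n$ can be written as $W\cup\bigcup_{i\geq1}A_i$ so that
\begin{enumerate}[(1)]
\item $\dim W\leq\max\{0,n-p(s-\beta)\}$;
\item there are constants $c_i$ such that for each dyadic cube $Q$ of level at least $i$, some polynomial $P$ of degree at most $k$ satisfies $|P|\leq c_i$ on $Q$ and $|g-P|\leq c_i\ell(Q)^\beta$ on $A_i\cap Q$.
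\end{enumerate}
\end{lemma}

\begin{proof}
For a dyadic cube $Q$ of level $j$ put
$$w_Q=\max_{0\leq l\leq k+1}2^{-jl}\sup_Q|\nabla^lg_j|,$$
and call $Q$ \emph{heavy} if $w_Q>2^{-j\beta}$. Bernstein's inequality gives $\|\nabla^lg_j\|_p\leq C2^{j(l-s)}$ for each $l$. If $p=\infty$, it follows that only finitely many cubes are heavy. If $p<\infty$, the embedding $W^{n,p}\subset L^\infty$ on the unit cube, rescaled to each $Q$, yields
$$\sum_{\ell(Q)=2^{-j}}w_Q^p\leq C2^{jn}\sum_{l=0}^{n+k+1}2^{-jlp}\|\nabla^lg_j\|_p^p\leq C2^{j(n-sp)}.$$
So at most $C2^{j(n-p(s-\beta))}$ cubes of level $j$ are heavy. Hence (1) holds for the set $W$ of Lebesgue points lying in infinitely many heavy cubes.

Let $A_i$ consist of the Lebesgue points lying in no heavy cube of level at least $i$. Let $Q$ have level $J\geq i$. We may assume that there is a point $x\in A_i\cap Q$. No cube of level at least $i$ containing $Q$ is heavy. Therefore
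$$|\nabla^lg_j|\leq C2^{j(l-\beta)}\textrm{ on }Q\quad\textrm{for all }j\leq J\textrm{ and }l\leq k+1,$$
where $C$ depends on $i$. Let $P$ be the Taylor polynomial of degree $k$ of $\sum_{j\leq J}g_j$ at $x$. Since $\beta>k$, we have $|P|\leq C$ on $Q$. For $y\in A_i\cap Q$ we have $|g_j(y)|\leq2^{-j\beta}$ for all $j>J$, so
$$|g(y)-P(y)|\leq C2^{-J(k+1)}\sum_{j\leq J}2^{j(k+1-\beta)}+\sum_{j>J}2^{-j\beta}\leq C2^{-J\beta}.$$
This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:prev}~(2)]
Let $f$ be rough. Apply Lemma~\ref{l:pieces} with $k=\lfloor a\rfloor$ and $a<\beta<\min\{s,k+1\}$. By Lemma~\ref{l:smooth}, each set $A_i\cap\{f=g\}$ has dimension at most $d_n=d$. Hence $\dim\{f=g\}\leq\max\{d,n-p(s-\beta)\}$. Let $\beta\to a$.
\end{proof}

For the lower bounds we give two constructions. Both use the following Cantor sets. Let $0<\lambda<\frac12$ and $\mathcal C_0=\{[0,1]^n\}$. Obtain $\mathcal C_{j+1}$ by replacing each $Q\in\mathcal C_j$ with its $2^n$ corner cubes of side $\lambda^{j+1}$, called the \emph{children} of $Q$. The limit set $K_\lambda$ has dimension $n_\lambda$, where $2^n\lambda^{n_\lambda}=1$. This number takes every value in $(0,n)$ as $\lambda$ varies.

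Fix a corner $x_Q$ of each cube $Q$. Choose a smooth $\chi\colon\R^n\to[0,1]$ which equals $1$ on $[0,1]^n$ and is supported within distance $1-2\lambda$ of it. Let $\chi_Q$ be the copy of $\chi$ rescaled to $Q$. For each $j$ the functions $\chi_Q$ with $Q\in\mathcal C_j$ have disjoint supports.

The first construction is a Whitney-type extension from a fixed set. For finite variation on the line a fixed Cantor set is used in \cite[Theorem~4.3]{BP}.

\begin{theorem}\label{t:fixed}
Let $0<\alpha<s$, $p<\infty$ and $n_\lambda<n-p(s-\alpha)$. Then every $f\in C^\alpha$ agrees on $K_\lambda$ with a continuous $g\in W^{s,p}$.
\end{theorem}

\begin{proof}
Let $T_Q$ be the Taylor polynomial of $f$ of degree $\lfloor\alpha\rfloor$ at $x_Q$, and let $Q^+$ be the parent of $Q$. Put
$$h_0=\chi T_{[0,1]^n},\qquad h_j=\sum_{Q\in\mathcal C_j}\chi_Q(T_Q-T_{Q^+})\quad(j\geq1),\qquad g=\sum_{j\geq0}h_j.$$
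On $Q\in\mathcal C_j$ both $T_Q$ and $T_{Q^+}$ are within $C\lambda^{j\alpha}$ of $f$. The equivalence of norms on polynomials of bounded degree gives $|\nabla^ih_j|\leq C\lambda^{j(\alpha-i)}$ for each $i$. So the series converges uniformly, and on $K_\lambda$ it telescopes to $f$. By Fact~\ref{f:norm} we have $\|h_j\|_{W^{s,p}}\leq C\lambda^{j(\alpha-s+(n-n_\lambda)/p)}$, which is summable.
\end{proof}

In the second construction the set depends on $f$. We control both the size and the number of the corrections made at each scale. The argument is a variant of the proof of Frostman's lemma on a tree, in which the capacity of a cube depends on the current value of the interpolant.

\begin{theorem}\label{t:free}
Let $b>0$ and suppose that $\gamma=n_\lambda-mb>0$. For every $f\in C^0$ there are vectors $y\in\R^m$ and $v_Q\in\R^m$ such that
\begin{enumerate}[(1)]
\item $|v_Q|\leq\lambda^{jb}$ for all $Q\in\mathcal C_j$;
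\item $v_Q\neq0$ for at most $C\lambda^{-j\gamma}$ cubes $Q\in\mathcal C_j$;
\item the map $g=y\chi+\sum_j\sum_{Q\in\mathcal C_j}v_Q\chi_Q$ satisfies $\dim\{f=g\}\geq\gamma$.
\end{enumerate}
The map $g$ is continuous, and $g\in W^{s,p}$ whenever $b(1+m/p)>s$.
\end{theorem}

\begin{proof}
First we work to a finite depth $J$. We define functions $M_Q\colon\R^m\to[0,\ell(Q)^\gamma]$, starting from $\mathcal C_J$ and moving upwards. Every $Q\in\mathcal C_J$ is called \emph{rich}, and we put $y_Q=f(x_Q)$. For a larger cube $Q$, let $S_Q$ be the sum of the functions $M_{Q'}$ over its children $Q'$. Call $Q$ \emph{rich} if $S_Q(y_Q)\geq\ell(Q)^\gamma$ for some point $y_Q$, and fix such a point. Put
$$M_Q=\begin{cases}\ell(Q)^\gamma\,\mathbf 1_{B(y_Q,\ell(Q)^b)}&\textrm{if $Q$ is rich},\\ S_Q&\textrm{otherwise}.\end{cases}$$
Let $\omega$ be the volume of the unit ball of $\R^m$. Since $\gamma+mb=n_\lambda$ and $2^n\lambda^{n_\lambda}=1$, induction gives $\int M_Q=\omega\,\ell(Q)^{n_\lambda}$ in both cases. All the functions $M_Q$ vanish outside the ball about the origin of radius $R=\sup|f|+\sum_{j\geq0}\lambda^{jb}$. So there is a point $y$ with $|y|\leq R$ and $M_{[0,1]^n}(y)\geq R^{-m}$.

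Now we move downwards and assign to each cube a value $z_Q$ and a mass $\mu_Q\in[0,M_Q(z_Q)]$. The unit cube gets the value $y$ and the mass $M_{[0,1]^n}(y)$. Given $z_Q$ and $\mu_Q$, put $v_Q=y_Q-z_Q$ if $Q$ is rich and $\mu_Q>0$, and put $v_Q=0$ otherwise. In the first case $M_Q(z_Q)>0$, so (1) holds.

If $Q\notin\mathcal C_J$, all its children get the value $z=z_Q+v_Q$. In every case $S_Q(z)\geq\mu_Q$. We divide $\mu_Q$ among the children by filling them one after another, each $Q'$ up to its capacity $M_{Q'}(z)$.

Call $Q$ \emph{full} if $\mu_Q=M_Q(z_Q)>0$, and \emph{partial} if $0<\mu_Q<M_Q(z_Q)$. Let $q_j$ be the number of full rich cubes in $\mathcal C_j$, and let $q'_j$ be the number of partial cubes. The total mass is at most $1$, so $q_j\leq\lambda^{-j\gamma}$. Each cube has at most one partial child, and a full cube which is not rich has none. Therefore $q'_0=0$ and $q'_{j+1}\leq q'_j+q_j$. Hence $q_j+q'_j\leq C\lambda^{-j\gamma}$, which proves (2) with $C$ independent of $J$.

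If $Q\in\mathcal C_J$ has positive mass, then $z_Q+v_Q=f(x_Q)$. Let $Q_0\supset\dots\supset Q_j$ with $Q_i\in\mathcal C_i$ and $\mu_{Q_j}>0$. Then $Q_j$ contains a cube of $\mathcal C_J$ of positive mass. So for every $x\in Q_j$ we have
\begin{equation}\label{eq:close}
\Big|y+\sum_{i\leq j}v_{Q_i}-f(x)\Big|\leq\sum_{i>j}\lambda^{ib}+\operatorname{diam}f(Q_j).
\end{equation}

Let $J\to\infty$ along a subsequence on which $y$ and all the $v_Q$ and $\mu_Q$ converge. Properties (1) and (2) pass to the limit, and so does \eqref{eq:close} for the cubes of positive limiting mass. The limiting masses define a measure $\mu$ on $K_\lambda$ with $\mu(K_\lambda)\geq R^{-m}$ and $\mu(Q)\leq\ell(Q)^\gamma$. By the mass distribution principle its support has dimension at least $\gamma$. Letting $j\to\infty$ in \eqref{eq:close} shows that $g=f$ on the support, which proves (3).

Finally, the series for $g$ converges uniformly by (1). By (1), (2) and Fact~\ref{f:norm}, its $j$th term has $W^{s,p}$ norm at most $C\lambda^{j(b-s+(n-\gamma)/p)}$. Since $n-\gamma>mb$, this is summable if $b(1+m/p)>s$.
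\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Sob}]
Let $b_0=ps/(m+p)$, with $b_0=s$ if $p=\infty$. Write $\Delta=\Delta(\alpha,\mathcal G)$. Clearly $\Delta\geq0$. Fact~\ref{f:Hur} gives $\Delta\geq n-m$, since $\mathcal G$ contains the maps $y\chi$. If $n-mb_0>0$, then Theorem~\ref{t:free} with $b\downarrow b_0$ and $\lambda\uparrow\frac12$ gives $\Delta\geq n-mb_0$. If $\alpha>0$ and $n-p(s-\alpha)>0$, then Theorem~\ref{t:fixed} gives $\Delta\geq n-p(s-\alpha)$. For $\alpha=0$ the latter bound is weaker than $\Delta\geq n-mb_0$.

For the reverse inequality, let $a>0$ satisfy $\alpha\leq a<s$. Since $C^a\subset C^\alpha$, Theorem~\ref{t:prev}~(2) yields
$$\Delta\leq\max\{0,\ n-m,\ n-ma,\ n-p(s-a)\}.$$
If $p=\infty$, let $a\to s$. If $p<\infty$, take $a=\max\{\alpha,b_0\}$. Then $n-ma\leq n-mb_0$, and the identity $p(s-b_0)=mb_0$ shows that
$$n-p(s-a)=\max\{n-p(s-\alpha),\ n-mb_0\}.$$
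Thus the two bounds agree.
\end{proof}

\section{Convex interpolation}

It remains to prove Theorem~\ref{t:prev}~(3) and Theorem~\ref{t:conv}. From now on $m=1$, and $\partial g$ is the subdifferential of a convex function $g\colon[0,1]^n\to\R$. We divide $\{f=g\}$ into three parts: the points where the graphs are not tangent, the points where $g$ bends strongly in all directions at arbitrarily small scales, and the rest. Each part is handled by one lemma.

\begin{lemma}\label{l:trans}
Let $f\in C^1$ and let $g$ be convex. The set of $x\in(0,1)^n$ with $f(x)=g(x)$ and $\nabla f(x)\notin\partial g(x)$ has dimension at most $n-1$.
\end{lemma}

\begin{proof}
For such an $x$ take $v\in\partial g(x)$ and put $w=v-\nabla f(x)\neq0$. For $y\in\{f=g\}$ we have $w\cdot(y-x)\leq o(|y-x|)$ as $y\to x$. So there are $i\geq1$ and a vector $e$ from a fixed countable dense subset of the unit sphere such that $e\cdot(y-x)\leq\frac12|y-x|$ for all $y\in\{f=g\}$ with $|y-x|<1/i$. If $x$ and $x'$ have the same pair $(i,e)$ and $|x-x'|<1/i$, then $|e\cdot(x-x')|\leq\frac12|x-x'|$. Hence the projection onto $e^\perp$ is locally bi-Lipschitz on the set of points with a given pair. There are countably many pairs.
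\end{proof}

\begin{lemma}\label{l:curved}
Let $g$ be convex, let $K\subset(0,1)^n$ be compact and let $\beta>1$. For small $R>0$, let $V(R)$ be the set of $x\in K$ such that
$$g(x+Re)+g(x-Re)-2g(x)>R^\beta\quad\textrm{for all unit vectors }e.$$
Then $V(R)$ can be covered by at most $CR^{-n(\beta-1)}$ balls of radius $2(n+2)R$.
\end{lemma}

\begin{proof}
Let $\rho=(n+2)R$. The Lebesgue measure of $\partial g(E)$ defines a locally finite Borel measure of $E\subset(0,1)^n$, see \cite[Theorem~1.1.13]{G}. We show that it gives mass at least $cR^{n(\beta-1)}$ to $B(x,\rho)$ for each $x\in V(R)$, with a constant $c>0$. The lemma then follows by taking a maximal disjoint family of these balls and doubling their radii.

After subtracting an affine function we may assume that $g\geq0$ and $g(x)=0$. Let $h$ be the convex envelope, on the closed ball, of the restriction of $g$ to the sphere $\partial B(x,\rho)$. By Carath\'eodory's theorem, $h(x)$ is the infimum of the convex combinations $\sum_{i=1}^{n+2}t_ig(x+v_i)$ with $|v_i|=\rho$ and $\sum t_iv_i=0$. In such a combination we may assume that $t_1\geq1/(n+2)$, so $|t_1v_1|\geq R$. Symmetric second differences of a convex function increase with the step, and $-t_1v_1=\sum_{i\geq2}t_iv_i$. Therefore
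$$R^\beta<g(x+t_1v_1)+g(x-t_1v_1)\leq t_1g(x+v_1)+\sum_{i\geq2}t_ig(x+v_i).$$
So $h(x)\geq R^\beta$. Let $l$ be an affine function supporting $h$ at $x$. If $|w|<R^\beta/\rho$, then the function $y\mapsto g(y)-l(y)-w\cdot(y-x)$ exceeds $-R^\beta$ on the sphere and is at most $-R^\beta$ at $x$. It therefore has a minimum inside the ball. Thus $\partial g(B(x,\rho))$ contains the open ball of radius $R^\beta/\rho$ about $\nabla l$.
\end{proof}

At the remaining points $g$ has an almost flat direction at every small scale. We apply roughness along the lines in that direction.

\begin{lemma}\label{l:flat}
Let $1<a<2$, $\beta>a$ and $\eta=1-a/\beta$. Let $f\in C^a$ be rough, let $g$ be convex and let $K\subset(0,1)^n$ be compact. Suppose that $A\subset K$ and $j_0$ are such that every $x\in A$ satisfies
$$f(x)=g(x),\qquad\nabla f(x)\in\partial g(x),\qquad x\notin V(2^{-ja/\beta})\textrm{ for all }j\geq j_0.$$
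Then $\udim A\leq(1+\eta)(n-1)$.
\end{lemma}

\begin{proof}
Fix $0<\eps<1$ and put $\kappa=\eta\eps/7$ and $t=n-1+\eps$. By Lemma~\ref{l:iter} it suffices to show that every sufficiently small dyadic cube $Q$ meeting $A$ is $(t,\eta)$-thin for $A$. Let
$$r=\ell(Q),\qquad R=r^{a/\beta},\qquad\tau=r^{1+\eta}.$$

For $y\in A$ and $z\in[0,1]^n$ put
$$\Gamma(y,z)=g(z)-g(y)-\nabla f(y)\cdot(z-y)\geq0.$$
If also $z\in A$, then $g$ can be replaced by $f$ here, so $\Gamma(y,z)\leq C|y-z|^a$. Fix $x\in A\cap Q$. Since $x\notin V(R)$, there is a unit vector $e$ with $\Gamma(x,x+Re)+\Gamma(x,x-Re)\leq R^\beta=r^a$. For every $y\in A\cap Q$ we have
$$0\leq\Gamma(y,x\pm Re)=\Gamma(x,x\pm Re)+\Gamma(y,x)\pm R\,(\nabla f(x)-\nabla f(y))\cdot e.$$
The first two terms on the right are at most $Cr^a$, and $r^a/R=r^{a-2}\tau$. Consequently
\begin{equation}\label{eq:grad}
|(\nabla f(y')-\nabla f(y))\cdot e|\leq Cr^{a-2}\tau\quad\textrm{for all }y,y'\in A\cap Q.
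\end{equation}

Cover $Q$ by at most $C(r/\tau)^{n-1}$ cylinders of the form
$$H=\{z+ue+w:0\leq u\leq r,\ w\perp e,\ |w|\leq\tau\},$$
each of which meets $Q$. For small $r$ they lie in $(0,1)^n$. Fix one of them, and let $A'\subset[0,r]$ be the set of $u$-coordinates of the points of $A\cap Q\cap H$. Put $h_0=\tau^{1/(1+2\kappa)}$, so that $\tau<h_0<r$. We claim that every dyadic interval $I\subset[0,r]$ of length $h>h_0$ is $(\kappa,\kappa)$-thin for $A'$.

We may assume that some $y\in A\cap Q\cap H$ has its $u$-coordinate in $I$. Let $l(\cdot)=f(y)+\nabla f(y)\cdot(\cdot-y)$. Let $y'$ be any point of $A\cap Q\cap H$ whose coordinate $u'$ lies in $I$. The component of $y'-y$ along $e$ has length at most $h$, and the orthogonal component has length at most $2\tau$. Using \eqref{eq:grad}, the H\"older continuity of $\nabla f$ and $h\leq r$, we get
\begin{align*}
0\leq f(y')-l(y')=\Gamma(y,y')&\leq\Gamma(y,y')+\Gamma(y',y)=(\nabla f(y')-\nabla f(y))\cdot(y'-y)\\
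&\leq Chr^{a-2}\tau+Ch^{a-1}\tau\leq Ch^{a-1}\tau.
\end{align*}
The segment from $y'$ to $z+u'e$ has length at most $\tau$, and $|\nabla(f-l)|\leq Ch^{a-1}$ on it. Since $\tau<h^{1+2\kappa}$, for small $r$ we obtain
$$|f(z+u'e)-l(z+u'e)|\leq Ch^{a-1}\tau<h^{a+\kappa}\quad\textrm{for all }u'\in A'\cap I.$$
Moreover $|l|\leq C\leq1/h$ on $[0,1]^n$. Now apply Definition~\ref{d:rough} with $\nu=1$ to the segment $\{z+ue:u\in I\}$. As $d_1=0$, the exponent $\kappa$ is allowed in place of $t$ there, and the claim follows. How small $r$ must be does not depend on $Q$, $H$ or $I$.

By Lemma~\ref{l:iter}, the set $A'$ is covered by at most $h_0^{-(1+\kappa)\kappa}\leq\tau^{-\kappa}$ intervals of length at most $h_0\leq\tau^{1-2\kappa}$. So it is covered by at most $2\tau^{-3\kappa}\leq2r^{-6\kappa}$ intervals of length $\tau$. Summing over the cylinders, we cover $A\cap Q$ by at most $C(r/\tau)^{n-1}r^{-6\kappa}$ dyadic subcubes $Q_i$ of $Q$ with $\tau\leq\ell(Q_i)<2\tau$. For small $r$ they satisfy
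$$\sum_i\ell(Q_i)^t\leq Cr^{t+\eta\eps-6\kappa}=Cr^{t+\kappa}\leq\tfrac12r^t.$$
Thus $Q$ is $(t,\eta)$-thin for $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:prev}~(3)]
By Lemma~\ref{l:key}, the set of $f\in C^a$ such that $f(x)+k|x|^2$ is rough for every integer $k\geq0$ is prevalent. Its elements also satisfy (1) and (2). So it is enough to bound $\dim\{f=g\}$ for a rough $f$ and a convex $g$.

The boundary of $[0,1]^n$ and the set in Lemma~\ref{l:trans} have dimension at most $n-1$. Let $E$ be the rest of $\{f=g\}$. Fix a compact $K\subset(0,1)^n$ and $\beta>a$, and put $\eta=1-a/\beta$. By Lemma~\ref{l:curved}, the points lying in $V(2^{-ja/\beta})$ for infinitely many $j$ form a set of dimension at most $n(\beta-1)$. The other points of $E\cap K$ form a countable union of sets to which Lemma~\ref{l:flat} applies. Hence
$$\dim(E\cap K)\leq\max\{n(\beta-1),\ (1+\eta)(n-1)\}.$$
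Let $\beta\to a$, and exhaust $(0,1)^n$ by countably many compact sets $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:conv}]
The upper bound follows from Theorem~\ref{t:prev}~(3), with $a=\alpha$ if $\alpha>1$ and with $a\downarrow1$ otherwise. Constants are convex, so Fact~\ref{f:Hur} gives $\Delta(\alpha,\mathcal G)\geq n-1$.

Now let $1<\alpha<2$ and $f\in C^\alpha$. We use the contact set of the Alexandrov--Bakelman--Pucci method; for $n=1$ compare \cite{B}. Let $x_0$ be the center of the cube and let $u(x)=f(x)+K|x-x_0|^2$. If $K$ is large, then for every $|w|\leq1$ the function $u(x)-w\cdot x$ attains its minimum over $[0,1]^n$ at an interior point $x_w$. Hence $\nabla u(x_w)=w$. The convex function
$$h(x)=\sup_{|w|\leq1}\big(u(x_w)+w\cdot(x-x_w)\big)$$
satisfies $h\leq u$, with equality at each $x_w$. So the semiconvex function $g(x)=h(x)-K|x-x_0|^2$ agrees with $f$ on $A=\{x_w:|w|\leq1\}$. The $(\alpha-1)$-H\"older map $\nabla u$ takes $A$ onto the unit ball of $\R^n$. Therefore $\dim A\geq n(\alpha-1)$, as required.
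\end{proof}

\end{document}
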